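\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{de}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{quest}[theo]{Question}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\Tor}{\operatorname{Tor}}

\title[Coformality of configuration spaces]{Coformality of configuration spaces of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the simply-connected closed smooth manifolds of dimension at least four whose ordered configuration spaces are coformal. The answer is the same for every number of points greater than one. We also give a presentation of the real homotopy Lie algebra of the configuration spaces when the manifold is formal and coformal, of cup length at least three.
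\end{abstract}
\maketitle

\section{Introduction}

A simply-connected space $X$ of finite type is \emph{coformal} if it has a minimal Sullivan model with quadratic differential \cite{NM}. Its rational homotopy type can then be recovered from the Lie algebra $\pi_*(\Omega X)\otimes\BQ$. We ask when this happens for the configuration space
\[
F(M,k)=\{(p_1,\dots,p_k)\in M^k : p_i\neq p_j\text{ for }i\neq j\}
\]
of a manifold $M$.

The spaces $F(\BR^n,k)$, $n\geq3$, are coformal \cite{Ber}. For closed oriented surfaces of positive genus, Bezrukavnikov \cite{Bez} proved the analogous statement that the minimal model of $F(M,k)$ is generated in degree one. For simply-connected manifolds, the additive structure of the loop space homology of $F(M,k)$ was studied by F\'elix and Thomas \cite{FT}. Cohen and Gitler \cite{CG} computed the brackets for a class of open manifolds that they call braidable. Real models of $F(M,k)$ are now available \cite{CW,Idr}, but we know of no earlier criterion for coformality when $M$ is closed of higher dimension. Our main result is such a criterion.

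We call $M$ a \emph{rational projective plane} if $\Ho^*(M;\BQ)\cong\BQ[x]/(x^3)$.

\begin{theo}\label{T:main}
Let $M$ be a simply-connected closed smooth manifold of dimension $n\geq4$. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $F(M,k)$ is coformal for some $k\geq2$.
\item[(b)] $F(M,k)$ is coformal for every $k\geq1$.
\item[(c)] The Hurewicz map $\pi_i(M)\otimes\BQ\to\Ho_i(M;\BQ)$ is surjective for $0<i<n$, and $M$ is not a rational projective plane.
\end{itemize}
\end{theo}

For $k\geq2$ and $M$ as in the theorem, this gives the following examples:
\begin{itemize}
\item if $n=4$, then $F(M,k)$ is coformal exactly when $b_2(M)\neq1$;
\item if $n=5$, it is always coformal;
\item if $n=6$, it is coformal exactly when the rational cup product $\Ho^2\otimes\Ho^2\to\Ho^4$ vanishes;
\item if $M$ is a Lie group, it is coformal exactly when the rank is at most two, although $M$ itself is always coformal.
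\end{itemize}
When (c) holds and $M$ is not a rational homology sphere, we also find that $F(M,k)$ has rational Lusternik--Schnirelmann category $k+1$ (Corollary \ref{C:cat}).

Both directions of the proof depend on the diagonal class given by Poincar\'e duality. This class dies in $F(M,k)$, and it has the lowest possible degree for a class of $M^k$ that does so. In a quadratic model it must therefore have word length two, and we show that the same then holds for the fundamental class of $M$. Conversely, under condition (c), and apart from the case of spheres, the Lambrechts--Stanley model of $F(M,k)$ is a Koszul algebra whose differential raises word length by one.

When the diagonal class is longer, it obstructs coformality but may be invisible to the Lie bracket. To state this, let $L$ be a graded Lie algebra. Take $k$ copies of $L$, and write $a_i$ for the element $a\in L$ of the $i$-th copy. Let $\mathfrak t_k(L)$ be the Lie algebra generated by these copies and by elements $t_{ij}=(-1)^nt_{ji}$ of degree $n-2$, for $i\neq j$, subject to
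\begin{gather}
[a_i,b_j]=0,\qquad [a_l,t_{ij}]=0,\qquad [a_i+a_j,t_{ij}]=0,\label{E:mixed}\\
[t_{ij},t_{il}+t_{jl}]=0,\qquad [t_{ij},t_{lm}]=0.\label{E:braid}
\end{gather}
In each relation the indices are distinct. These are the extended infinitesimal braid relations of Cohen and Gitler \cite{CG}.

\begin{theo}\label{T:Lie}
Let $M$ be a simply-connected closed smooth manifold that is formal and coformal, and whose rational cup length is at least three. Set $L=\pi_*(\Omega M)\otimes\BR$. Then for every $k\geq1$ there is an isomorphism of graded Lie algebras
\[
\pi_*(\Omega F(M,k))\otimes\BR\cong\mathfrak t_k(L).
\]
\end{theo}

The paper is organized as follows. Section \ref{S:prelim} fixes notation and gives two algebraic criteria for coformality. Section \ref{S:diag} proves that (a) implies (c). In Section \ref{S:Koszul} we show that the Lambrechts--Stanley algebra of a Koszul algebra is Koszul, and we deduce Theorem \ref{T:Lie}. Section \ref{S:spherical} proves that (c) implies (b). We close with a question.

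\section{Coformality, length derivations, and Koszul CDGA's}\label{S:prelim}

\subsection{Sullivan models}
Our reference for rational homotopy theory is \cite{FHT}. The ground field $\Bbbk$ is $\BQ$ or $\BR$, and CDGA stands for commutative differential graded algebra. Minimal Sullivan algebras $(\Lambda V,d)$ are of finite type, with $V=V^{\geq2}$. Such an algebra is \emph{coformal} if it is isomorphic to one in which $dV\subset\Lambda^2V$.

We write $F^j\Ho(\Lambda V)$ for the space of classes represented by cocycles in $\Lambda^{\geq j}V$. If $\Lambda V$ is the minimal model of $X$ and $i>0$, then the dual of the Hurewicz map is the projection $\Ho^i(\Lambda V)\to V^i$. Its kernel is $F^2\Ho^i(\Lambda V)$.

\subsection{Length derivations}
The first criterion is an infinitesimal analogue, for coformality, of Sullivan's characterization of formality by grading automorphisms \cite[\S12]{Sul}.

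\begin{de}
A \emph{length derivation} of a minimal Sullivan algebra $(\Lambda V,d)$ is a derivation $E$ of degree $0$ such that
\[
Ed-dE=d\qquad\text{and}\qquad E(v)-v\in\Lambda^{\geq2}V\quad\text{for all }v\in V.
\]
\end{de}

Such a derivation preserves cocycles and coboundaries, so it induces a derivation of $\Ho(\Lambda V)$.

\begin{lem}\label{L:length}
\begin{itemize}
\item[(i)] A minimal Sullivan algebra is coformal if and only if it has a length derivation.
\item[(ii)] A length derivation is diagonalizable, and $F^j\Ho(\Lambda V)$ is the sum of its eigenspaces in cohomology for the eigenvalues $\geq j$.
\item[(iii)] A minimal Sullivan algebra over $\BQ$ is coformal if and only if its extension to $\BR$ is coformal.
\item[(iv)] Let $E$ be a length derivation of a tensor product $P\otimes P'$ of minimal Sullivan algebras. Let $\iota\colon P\to P\otimes P'$ be the inclusion, and let $\pi\colon P\otimes P'\to P$ be given by the augmentation of $P'$. Then $\pi E\iota$ is a length derivation of $P$.
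\end{itemize}
\end{lem}

\begin{proof}
If $d$ is quadratic, multiplication by $j$ on $\Lambda^jV$ is a length derivation.

Conversely, a length derivation $E$ preserves the filtration by the $\Lambda^{\geq j}V$, which is finite in each degree. It acts by the scalar $j$ on the $j$-th quotient. These scalars are distinct, so $E$ is diagonalizable and $\Lambda^{\geq j}V$ is the sum of the eigenspaces for the eigenvalues $\geq j$. The eigenspace $V'$ for the eigenvalue $1$ is a complement to the decomposables in $\Lambda^+V$. Hence $\Lambda V=\Lambda V'$, and $\Lambda^jV'$ is the eigenspace for $j$. As $d$ raises eigenvalues by one, $dV'\subset\Lambda^2V'$. This proves (i) and (ii).

For (iii), choose a $\BQ$-linear map $\rho\colon\BR\to\BQ$ with $\rho(1)=1$. If $E$ is a length derivation of $\Lambda V\otimes\BR$, then $a\mapsto(1\otimes\rho)E(a\otimes1)$ is one of $\Lambda V$. The converse is clear.

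Finally, (iv) holds because $\iota$ and $\pi$ are CDGA morphisms that preserve decomposables and satisfy $\pi\iota=\mathrm{id}$.
\end{proof}

In particular, a product of two spaces is coformal if and only if both factors are.

\subsection{Koszul CDGA's}
A \emph{length grading} on a graded algebra $B$ is a second multiplicative grading $B=\bigoplus_{j\geq0}B_j$ with $B_0=\Bbbk$. The algebra is \emph{Koszul} if $\Tor^B_s(\Bbbk,\Bbbk)$ is concentrated in length $s$ for every $s$; see \cite{PP}.

Let $(B,d)$ be a finite-dimensional CDGA with $B^0=\Bbbk$ and $B^1=0$. Write $\#$ for the linear dual. Quillen's construction is the differential graded Lie algebra
\[
\calL(B)=\bigl(\BL(s^{-1}\#B^+),\ \partial_0+\partial_1\bigr),
\]
where $\partial_0$ is dual to the product and $\partial_1$ is dual to $d$. It is of finite type. The natural map $C^*(\calL(B))\to B$ from its Cartan--Eilenberg--Chevalley cochains is a quasi-isomorphism. If $B$ is a model of $X$, then the homology of $\calL(B)$ is $\pi_*(\Omega X)\otimes\Bbbk$ \cite[\S\S22--24]{FHT}.

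The next proposition is a standard form of Koszul duality; compare \cite{Ber,Bez}.

\begin{prop}\label{P:Koszul}
Suppose that the underlying algebra of $(B,d)$ is Koszul, and that $d(B_j)\subset B_{j+e-1}$ for all $j$, for some $e\geq2$.
\begin{itemize}
\item[(i)] If $e=2$, there is a minimal model $(\Lambda Z,d)\to(B,d)$ with quadratic differential that sends $Z$ into $B_1$.
\item[(ii)] If $e\geq3$, the homology of $\calL(B)$ is the Lie algebra with generators $s^{-1}\#B_1$ and relations $\partial_0(s^{-1}\#B_2)$.
\end{itemize}
\end{prop}

\begin{proof}
Give $s^{-1}\#B_j$ \emph{excess} $j-1$, and extend additively to brackets. Then $\partial_0$ lowers the excess by $1$, and $\partial_1$ lowers it by $e-1$.

The enveloping algebra of $(\calL(B),\partial_0)$ is the dual of the bar construction of $(B,0)$. There the excess is the total length minus the bar degree. Since $B$ is Koszul and enveloping algebras commute with homology, $\Ho(\calL(B),\partial_0)$ is concentrated in excess $0$. It is therefore the Lie algebra described in (ii).

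Suppose that $e\geq3$, and filter $\calL(B)$ by excess. In the resulting spectral sequence the first nonzero differential is $\partial_0$, and the next page is concentrated in excess $0$. Hence the edge map $\BL(s^{-1}\#B_1)\to\Ho(\calL(B))$ is onto, with kernel the ideal generated by $\partial_0(s^{-1}\#B_2)$. This is (ii).

Suppose that $e=2$. The whole differential now lowers the excess by one, so the homology is graded by excess. Filter by total length, which $\partial_0$ preserves and $\partial_1$ lowers. This shows that $H=\Ho(\calL(B))$ is again concentrated in excess $0$. The projection $\calL(B)\to H$, which kills everything of positive excess, is thus a quasi-isomorphism of differential graded Lie algebras.

The composite $C^*(H)\to C^*(\calL(B))\to B$ is then a minimal model with quadratic differential. It sends a linear form on $H$ to its restriction to $s^{-1}\#B^+$, which is an element of $B_1$.
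\end{proof}

\section{The diagonal class as an obstruction}\label{S:diag}

In this section we prove that (a) implies (c) in Theorem \ref{T:main}. Coefficients are rational. A rational homology sphere satisfies (c), so we assume that $M$ is not one. Fix $k\geq2$ and write $X=F(M,k)$. This space is simply-connected.

Let $\omega\in\Ho^n(M)$ be the orientation class. Let $\{a_\alpha\}$ be a homogeneous basis of $\Ho^*(M)$, with Poincar\'e dual basis $\{a_\alpha^*\}$. The \emph{diagonal class} is
\begin{equation}\label{E:diag}
\Delta=\sum_\alpha(-1)^{|a_\alpha|}a_\alpha\otimes a_\alpha^*.
\end{equation}
We write $\Delta_{ij}\in\Ho^n(M^k)$ for its pullback along the projection to the factors $i$ and $j$.

Let $D=M^k\setminus X$. Duality gives $\Ho^s(M^k,X)\cong\Ho_{nk-s}(D)$. The polyhedron $D$ is the union of the submanifolds $\{p_i=p_j\}$, which have dimension $n(k-1)$ and meet pairwise in dimension $n(k-2)$. So $\Ho^s(M^k,X)$ is zero for $s<n$, and for $s=n$ it is spanned by the fundamental classes of these submanifolds. Consequently the restriction $\Ho^s(M^k)\to\Ho^s(X)$ is
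\begin{itemize}
\item bijective for $s\leq n-2$;
\item injective for $s=n-1$;
\item with kernel spanned by the $\Delta_{ij}$ for $s=n$.
\end{itemize}

Let $(\Lambda V,d)$ be the minimal model of $M$, and put $P=\Lambda V^{\leq n-2}$. By the first two properties, the inductive construction of a minimal model of $X$ can be started from $P^{\otimes k}$. This gives a minimal model
\[
\Lambda Z=P^{\otimes k}\otimes\Lambda Z^{\geq n-1}.
\]

\begin{prop}\label{P:Hurewicz}
If $X$ is coformal, then the rational Hurewicz map of $M$ is surjective in degrees $0<i<n$.
\end{prop}

\begin{proof}
Let $E$ be a length derivation of $\Lambda Z$. For degree reasons it restricts to a length derivation of $P^{\otimes k}$. Put
\[
K=\ker\bigl(\Ho^n(P^{\otimes k})\to\Ho^n(X)\bigr).
\]

We claim that $E$ acts on $K$ by the scalar $2$. Let $Z'\subset\Lambda Z$ be the eigenspace of $E$ for the eigenvalue $1$. As $Z=Z^{\geq2}$, every decomposable element of degree at most $n$ lies in $P^{\otimes k}$. An element of $\Lambda Z$ of degree $n-1$ is therefore a sum $z+y$, with $z\in Z'$ and $y\in P^{\otimes k}$. So every class in $K$ is represented by some $dz$ with $z\in Z'$. Since $E(dz)=2\,dz$, the claim follows.

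The derivation $E$ need not preserve the factors of $P^{\otimes k}$. We use instead the length derivation $E_1=\pi E\iota$ of the first factor, given by Lemma \ref{L:length}(iv). Put
\[
K_1=\ker\bigl(\Ho^n(P)\to\Ho^n(M)\bigr).
\]
Then $\iota(K_1)\subset K$, so $E_1$ acts on $K_1$ by the scalar $2$. In particular it preserves $K_1$.

The map $\Ho^s(P)\to\Ho^s(M)$ is bijective for $s\leq n-2$. For $s=n-1$ it is injective, with target zero. For $s=n$ it is onto, because $\omega$ is a product of two classes of positive degree. Hence
\[
\Ho^*(M)=\Ho(P)\big/\bigl(K_1\oplus\Ho^{>n}(P)\bigr),
\]
and the eigenspaces of $E_1$ define a length grading on the algebra $\Ho^*(M)$. Classes of positive degree have positive length. The line $\Ho^n(M)$ has some length $e$, and $e\geq2$ since $\omega$ is a product.

Choose the basis $\{a_\alpha\}$ homogeneous for this grading. If $a_\alpha$ has length $\ell$, then $a_\alpha^*$ has length $e-\ell$. By Lemma \ref{L:length}(ii) these two classes lift to $F^{\ell}\Ho(P)$ and $F^{e-\ell}\Ho(P)$. Formula \eqref{E:diag} then gives a lift of $\Delta_{12}$ to a class
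\[
\widetilde\Delta\in F^e\Ho^n(P^{\otimes k}).
\]
This class is nonzero because $\Delta_{12}\neq0$. It lies in $K$ because $\Delta_{12}$ vanishes on $X$. So it is an eigenvector of $E$ for the eigenvalue $2$. The filtration $F$ does not depend on the choice of a length derivation, so Lemma \ref{L:length}(ii), now applied to $E$, gives $e\leq2$.

Thus $e=2$. If $0<|a_\alpha|<n$, then $a_\alpha$ and $a_\alpha^*$ both have positive length, so both have length one. It follows that $F^2\Ho^i(\Lambda V)=0$ for $0<i<n$. The dual of the Hurewicz map is therefore injective in these degrees.
\end{proof}

For a rational projective plane the diagonal class is quadratic. The obstruction comes instead from the cubic relation in cohomology.

\begin{prop}\label{P:plane}
If $M$ is a rational projective plane, then $X$ is not coformal.
\end{prop}

\begin{proof}
Here $P^{\otimes k}=\BQ[x_1,\dots,x_k]$, with zero differential and $|x_i|=n/2$, and $\Ho^n(P^{\otimes k})=\Ho^n(M^k)$. The class $\Delta_{ij}$ is a nonzero multiple of
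\[
h_{ij}=x_i^2+x_ix_j+x_j^2 .
\]
Thus $dZ^{n-1}$ is the span of the $h_{ij}$. Let $I$ be the ideal that they generate in $\BQ[x_1,\dots,x_k]$.

Suppose that $X$ is coformal, and choose $Z$ so that $d$ is quadratic. Consider the algebra map $\Lambda Z\to\BQ[x_1,\dots,x_k]/I$ that kills $Z^{\geq n-1}$. For a generator $z$, the quadratic element $dz$ can contain a monomial $x_ix_j$ only if $|z|=n-1$, and then $dz\in I$. So this map kills all coboundaries. As $x_1^3=0$ in $\Ho^*(X)$, we obtain $x_1^3\in I$.

Now define a linear form $\lambda$ on cubic polynomials by
\[
\lambda(x_i^3)=2,\qquad\lambda(x_i^2x_j)=-1,\qquad\lambda(x_ix_jx_l)=2,
\]
for distinct indices. Then
\[
\lambda(x_ih_{ij})=2-1-1=0,\qquad\lambda(x_lh_{ij})=-1+2-1=0 .
\]
Hence $\lambda$ vanishes on the cubic part of $I$, but not on $x_1^3$. This is a contradiction.
\end{proof}

\section{Koszulness of the Lambrechts--Stanley model}\label{S:Koszul}

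Let $A$ be a Poincar\'e duality algebra of dimension $n$, with diagonal class $\Delta$ as in \eqref{E:diag}. The Arnold algebra $\mathcal E(k)=\Ho^*(F(\BR^n,k))$ is generated by classes $g_{ij}=(-1)^ng_{ji}$ of degree $n-1$, with relations
\[
g_{ij}^2=0,\qquad g_{ij}g_{jl}+g_{jl}g_{li}+g_{li}g_{ij}=0 .
\]
Following Kriz \cite{Kriz} and Lambrechts--Stanley \cite{LS}, put
\[
G_A(k)=\frac{A^{\otimes k}\otimes\mathcal E(k)}{\bigl((a_i-a_j)g_{ij}\bigr)},\qquad d(A^{\otimes k})=0,\qquad dg_{ij}=\Delta_{ij},
\]
where $a_i$ is the element $a\in A$ placed in the $i$-th factor. We will use the following special case of a theorem of Idrissi \cite{Idr}; see also Campos and Willwacher \cite{CW}.

\begin{theo}[\cite{Idr}]\label{T:model}
Let $M$ be a formal simply-connected closed smooth manifold of dimension at least four, and let $A=\Ho^*(M;\BR)$. Then $G_A(k)$ is a real model of $F(M,k)$ for every $k$.
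\end{theo}

We first describe $G_A(k)$ as a module over $G_A(k-1)$. The algebra $\mathcal E(k)$ has a basis consisting of the monomials
\[
g_{i_1j_1}\cdots g_{i_sj_s},\qquad i_r<j_r,\quad j_1<\dots<j_s .
\]
It is a direct sum of subspaces $\mathcal E_\Pi$, indexed by the partitions $\Pi$ of $\{1,\dots,k\}$. Here $\mathcal E_\Pi$ is spanned by the monomials whose graph has the blocks of $\Pi$ as its components. The ideal that defines $G_A(k)$ is $\bigoplus_\Pi J_\Pi\otimes\mathcal E_\Pi$, where $J_\Pi$ is the kernel of the blockwise multiplication $A^{\otimes k}\to A^{\otimes\Pi}$. Hence
\begin{equation}\label{E:partitions}
G_A(k)=\bigoplus_\Pi A^{\otimes\Pi}\otimes\mathcal E_\Pi .
\end{equation}
Sorting the basic monomials according to whether they involve the index $k$, we see that $G_A(k)$ is a free $G_A(k-1)$-module:
\begin{equation}\label{E:free}
G_A(k)=G_A(k-1)\otimes\bigl(A\oplus\Bbbk g_{1k}\oplus\dots\oplus\Bbbk g_{k-1,k}\bigr).
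\end{equation}

A length grading on $A$ extends to $G_A(k)$ by giving $g_{ij}$ length one. If $A^n$ has length $e$, then so has $\Delta$, and the differential of $G_A(k)$ raises length by $e-1$.

For the cohomology of a surface, the following proposition is due to Bezrukavnikov \cite{Bez}.

\begin{prop}\label{P:GKoszul}
If $A$ is Koszul, then so is the underlying algebra of $G_A(k)$.
\end{prop}

\begin{proof}
We argue by induction, starting from $G_A(1)=A$. Write $B=G_A(k-1)$ and $B'=G_A(k)$, and put $C=B'/B^+B'$. By \eqref{E:free},
\[
C=A\oplus\Bbbk g_{1k}\oplus\dots\oplus\Bbbk g_{k-1,k}.
\]
The Arnold relations give $g_{ik}g_{jk}=0$ in $C$. For $a\in A^+$ we also have $a_kg_{ik}=a_ig_{ik}=0$ in $C$. Thus $C$ is the fibre product over $\Bbbk$ of $A$ and a square-zero algebra generated in length one. A fibre product over $\Bbbk$ of Koszul algebras is Koszul \cite[Ch.~3, \S1]{PP}, so $C$ is Koszul.

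Since $B'$ is free over $B$, there is a change-of-rings spectral sequence
\[
\Tor^C_r\bigl(\Tor^B_s(\Bbbk,\Bbbk),\Bbbk\bigr)\Longrightarrow\Tor^{B'}_{r+s}(\Bbbk,\Bbbk),
\]
and it preserves length. The $C$-module $\Tor^B_s(\Bbbk,\Bbbk)$ is concentrated in length $s$, so $C^+$ acts on it by zero. The left-hand side is therefore concentrated in length $r+s$, and so is the right-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Lie}]
A formal space is coformal exactly when its cohomology algebra is Koszul for some length grading \cite{Ber}. So $A=\Ho^*(M;\BR)$ is Koszul. It is generated in length one, so its top class has length $e$ equal to the cup length, and $e\geq3$.

Put $B=G_A(k)$. By Theorem \ref{T:model} and Propositions \ref{P:GKoszul} and \ref{P:Koszul}(ii), the real homotopy Lie algebra of $F(M,k)$ has generators $s^{-1}\#B_1$, and its relations are dual to the product $\Lambda^2B_1\to B_2$. For $k=1$ this is a presentation of $L$. In general $s^{-1}\#B_1$ consists of $k$ copies of the generators of $L$, together with elements $t_{ij}$ dual to the $g_{ij}$.

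By \eqref{E:partitions}, the space $B_2$ is a direct sum of pieces of five kinds. Each contributes the relations indicated, for $a$ and $b$ generators of $L$:
\begin{itemize}
\item $A_2$ in the $i$-th factor gives the relations of the $i$-th copy of $L$;
\item $A_1\otimes A_1$ in the factors $i$ and $j$ gives $[a_i,b_j]=0$;
\item $A_1g_{ij}$, with $A_1$ in a third factor $l$, gives $[a_l,t_{ij}]=0$;
\item $A_1g_{ij}$, with $A_1$ in the identified factors $i$ and $j$, gives $[a_i+a_j,t_{ij}]=0$;
\item the quadratic part of $\mathcal E(k)$ gives the infinitesimal braid relations \eqref{E:braid}.
\end{itemize}
The first two relations of \eqref{E:mixed} extend from the generators to all of $L$ by the Jacobi identity. Then $a\mapsto a_i+a_j$ is a morphism of Lie algebras, so the third relation extends as well. We have obtained $\mathfrak t_k(L)$.
\end{proof}

\section{Manifolds with spherical homology below the top degree}\label{S:spherical}

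It remains to prove that (c) implies (b), since (b) obviously implies (a). Write $U=\bigoplus_{0<i<n}\Ho^i(M;\Bbbk)$. Condition (c) excludes $\dim U=1$. We treat first the case $\dim U\geq2$, and then the case $U=0$.

The next lemma is well known. Its proof is the simplest case of Stasheff's normalization of the top cell \cite{Sta}.

\begin{lem}\label{L:formal}
Suppose that $M$ satisfies (c) and that $\dim U\geq2$. Then $M$ is formal. Moreover $A=\Ho^*(M;\Bbbk)$ is Koszul for the length grading with $A_1=U$ and $A_2=\Bbbk\omega$.
\end{lem}

\begin{proof}
By (c) there is a map from a wedge $S$ of spheres, of dimensions between $2$ and $n-2$, to $M$, that is bijective on rational homology below degree $n$. The relative Hurewicz theorem shows that $M$ is rationally $S\cup e^n$. So $M$ has a Lie model $\BL(W\oplus\BQ z)$ with $\partial W=0$ and
\[
\partial z=\alpha_2+\alpha_3+\cdots,\qquad\alpha_j\in\BL^j(W).
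\]
The quadratic term is dual to the cup product, so it is nondegenerate. Hence there are bases $\{w_r\}$ and $\{w_r'\}$ of $W$ such that
\[
\theta(\alpha_2)=\sum_r[\theta(w_r),w_r']
\]
for every derivation $\theta$ of $\BL(W)$ of degree $0$.

Let $j\geq3$ be minimal with $\alpha_j\neq0$. Since $\BL^j(W)=[\BL^{j-1}(W),W]$, we can choose $\theta$ with $\theta(W)\subset\BL^{j-1}(W)$ and $\theta(\alpha_2)=\alpha_j$. The automorphism $w\mapsto w-\theta(w)$ removes $\alpha_j$, and otherwise changes only longer terms. As $W$ lies in positive degrees, after finitely many steps we have $\partial z=\alpha_2$. The model is now $\calL(A)$, so $M$ is formal.

Cup products vanish on $S$, so $U\cdot U\subset\Bbbk\omega$, and the stated grading is multiplicative. To check that $A$ is Koszul we may extend scalars to $\BC$ and forget the cohomological degree. As $\dim U\geq2$, there is a basis $u_1,\dots,u_b$ of $U$ with $u_1^2=0$. Write $u_ru_s=c_{rs}\omega$. The quadratic dual of $A$ is
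\[
R=\BC\langle\xi_1,\dots,\xi_b\rangle\big/\Bigl(\sum c_{rs}\xi_r\xi_s\Bigr).
\]
Order monomials lexicographically with $\xi_1$ largest. By nondegeneracy, the leading monomial of the relation is $\xi_1\xi_s$ for some $s\neq1$. This monomial has no overlap with itself. So $R$ is a PBW algebra, with Hilbert series $(1-bt+t^2)^{-1}$, and it is Koszul \cite[Ch.~4]{PP}.

The quadratic dual of $R$ is then Koszul, with Hilbert series $1+bt+t^2$ \cite[Ch.~2]{PP}. It maps onto $A$ and has the same dimension, so it is equal to $A$.
\end{proof}

\begin{prop}\label{P:generic}
If $M$ satisfies (c) and $\dim U\geq2$, then $F(M,k)$ is coformal for every $k\geq1$.
\end{prop}

\begin{proof}
Put $A=\Ho^*(M;\BR)$. By Lemma \ref{L:formal} and Theorem \ref{T:model}, $G_A(k)$ is a real model of $F(M,k)$. It is Koszul by Proposition \ref{P:GKoszul}, and its differential raises length by one. By Proposition \ref{P:Koszul}(i), its minimal model is quadratic. Lemma \ref{L:length}(iii) gives coformality over $\BQ$.
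\end{proof}

\begin{cor}\label{C:cat}
Under the same hypotheses, $\operatorname{cat}_0F(M,k)=k+1$.
\end{cor}

\begin{proof}
The category of a quadratic Sullivan algebra is the largest word length in which its cohomology is nonzero \cite[\S29]{FHT}. This is the largest $j$ with $F^j\Ho\neq0$, so it can be computed over $\BR$. By Proposition \ref{P:Koszul}(i), it is the largest length occurring in $\Ho(G_A(k))$. For $k=1$ that length is $2$.

Let $k\geq2$ and put $B=G_A(k-1)$. In the $B$-basis given by \eqref{E:free} we may replace $\omega_k$ by $dg_{1k}=\Delta_{1k}$. So $g_{1k}$ and $dg_{1k}$ generate an acyclic free submodule of $G_A(k)$. The quotient is free on $1$, on a basis of $U$, and on the $g_{ik}$ with $1<i<k$.

Taken in this order, these basis elements define a filtration of the quotient by differential submodules. The first subquotient is $B$. Each of the others is a copy of $B$ with length shifted by one, and there is at least one of them. By induction, the cohomology of each subquotient vanishes in lengths greater than $k+1$, and that of the last one is nonzero in length $k+1$. Connecting homomorphisms raise length by one. Hence $\Ho(G_A(k))$ vanishes in lengths greater than $k+1$, and in length $k+1$ it maps onto the cohomology of the last subquotient.
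\end{proof}

For rational homology spheres the diagonal class is linear, so Proposition \ref{P:Koszul} does not apply. We use the following splitting instead.

\begin{lem}\label{L:bundle}
Let $Y\to T\to S$ be a bundle of simply-connected spaces of finite type, whose structure group is a connected Lie group $\Gamma$. If $S$ is rationally an odd-dimensional sphere $S^m$, then $T$ is rationally $S^m\times Y$.
\end{lem}

\begin{proof}
The group $\pi_m(B\Gamma)$ is finite because $m$ is odd. So the bundle becomes trivial after pullback along a suitable nonzero multiple of a rational equivalence $S^m\to S$.
\end{proof}

\begin{prop}\label{P:spheres}
If $M$ is a rational homology sphere, then $F(M,k)$ is coformal for every $k\geq1$.
\end{prop}

\begin{proof}
The manifold $M$ is formal. By Theorem \ref{T:model} and Lemma \ref{L:length}(iii), we may assume that $M=S^n$. For $k\leq2$ we have $F(S^n,k)\simeq S^n$, which is coformal. Let $k\geq3$, and recall that $F(\BR^n,k-1)$ is coformal \cite{Ber}.

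If $n$ is odd, apply Lemma \ref{L:bundle} to the bundle $F(S^n,k)\to S^n$, whose structure group is $SO(n)$. We get
\[
F(S^n,k)\simeq_\BQ S^n\times F(\BR^n,k-1),
\]
which is coformal.

If $n$ is even, let $Y$ be the configuration space of $k-3$ points in $S^n$ minus three points. It is the fibre of both bundles
\[
F(\BR^n,k-1)\to F(\BR^n,2)\qquad\text{and}\qquad F(S^n,k)\to F(S^n,3).
\]
The two bases are homogeneous under the orientation-preserving similarities and M\"obius transformations respectively. In both cases the stabilizer is $SO(n-1)$, which is therefore the structure group. Moreover $F(\BR^n,2)\simeq S^{n-1}$, and
\[
F(S^n,3)\simeq SO(n+1)/SO(n-1)\simeq_\BQ S^{2n-1}.
\]
Lemma \ref{L:bundle} gives
\[
F(\BR^n,k-1)\simeq_\BQ S^{n-1}\times Y,\qquad F(S^n,k)\simeq_\BQ S^{2n-1}\times Y .
\]
By the first equivalence and Lemma \ref{L:length}(iv), $Y$ is coformal. By the second, so is $F(S^n,k)$.
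\end{proof}

Propositions \ref{P:Hurewicz}, \ref{P:plane}, \ref{P:generic} and \ref{P:spheres} together prove Theorem \ref{T:main}.

\begin{rem}
The proof that (a) implies (c) does not use Theorem \ref{T:model}. It uses only the description of $\Ho^s(M^k)\to\Ho^s(F(M,k))$ for $s\leq n$.
\end{rem}

\section{An open question}

Theorem \ref{T:main} decides coformality for every simply-connected closed smooth manifold of dimension at least four. Theorem \ref{T:Lie} is less complete, because it assumes that $M$ is formal and coformal. Under that assumption the cup length of $M$ equals the depth of its homotopy Lie algebra $L$, that is, the least $s$ with $\operatorname{Ext}^s_{UL}(\BR,UL)\neq0$. The depth is defined for every $M$, which suggests the following.

\begin{quest}
Let $M$ be a simply-connected closed smooth manifold, and suppose that $L=\pi_*(\Omega M)\otimes\BR$ has depth at least three. Is $\pi_*(\Omega F(M,k))\otimes\BR$ isomorphic to $\mathfrak t_k(L)$ for every $k$?
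\end{quest}

\end{document}
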